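# A short proof of uniqueness for the fractional magnetic Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Covi proved that exterior measurements on two arbitrary open sets determine the potentials of the fractional magnetic Schrödinger equation up to gauge. We give a short proof from textbook facts. It consists of one elementary lemma, applied twice, and a cutoff. It uses no Alessandrini identity, no Runge approximation and no decomposition of the magnetic potential, and it quotes no unique continuation theorem for the fractional Laplacian. Two of the original hypotheses turn out to be unnecessary.

## 1. The theorem

Let $n\ge2$ and $0<s<1$. Let $\Omega\subset\mathbb R^n$ be a bounded open set, with no boundary regularity, and put $\Omega_e=\mathbb R^n\setminus\overline\Omega$. Following [1], define

$$\nabla^su(x,y)=(u(x)-u(y))\,\alpha(x,y),\qquad \alpha(x,y)=c\,\frac{y-x}{|y-x|^{n/2+s+1}}.$$

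The constant $c>0$ is chosen so that $E(u,v)=\iint\nabla^su\cdot\nabla^sv\,dx\,dy$ is the bilinear form of $(-\Delta)^s$. We give $H^s=H^s(\mathbb R^n)$ the norm $\|u\|_{H^s}^2=\|u\|_2^2+\|\nabla^su\|_2^2$. Let $H=\widetilde H^s(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s$. Its elements vanish a.e. outside $\Omega$.

Call a pair of measurable functions $A:\mathbb R^{2n}\to\mathbb C^n$ and $q:\mathbb R^n\to\mathbb C$ *admissible* if $A=0$ a.e. outside $\Omega^2$, $q=0$ a.e. outside $\Omega$, and

$$m(x):=|q(x)|+\int|A(x,y)|^2\,dy\quad\text{belongs to }L^{n/(2s)}(\Omega).$$

The operator $(-\Delta)^s_A+q:H^s\to H^{-s}$ is defined by the symmetric bilinear form

$$B(u,v)=\iint\big(\nabla^su+A(x,y)u(x)\big)\cdot\big(\nabla^sv+A(x,y)v(x)\big)\,dx\,dy+\int_\Omega quv\,dx. \tag{1}$$

As in [1], we assume throughout that $0$ is not a Dirichlet eigenvalue: if $v\in H$ and $B(v,\cdot)=0$ on $H$, then $v=0$. Each $f\in H^s$ then determines a unique *solution* $u\in f+H$ with $B(u,\cdot)=0$ on $H$ (see §3.1). The Dirichlet-to-Neumann map is given by $\langle\Lambda f,g\rangle=B(u,g)$.

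For two pairs $(A_j,q_j)$ we write $B_j$ and $\Lambda_j$. The gauge relation $(A_1,q_1)\sim(A_2,q_2)$ is defined in [1] by

$$(-\Delta)^s_{A_1}u+q_1u=(-\Delta)^s_{A_2}u+q_2u\qquad\text{for all }u\in H^s.$$

In other words, it says that $B_1=B_2$ on $H^s\times H^s$.

**Theorem 1.** *Let $(A_1,q_1)$ and $(A_2,q_2)$ be admissible, with $\operatorname{supp}A_j\subseteq\Omega^2$. Let $W_1,W_2\subset\Omega_e$ be nonempty open sets. If*

$$\Lambda_1f|_{W_2}=\Lambda_2f|_{W_2}\qquad\text{for all }f\in C_c^\infty(W_1),$$

*then $(A_1,q_1)\sim(A_2,q_2)$.*

This contains [1, Theorem 1.1]. That theorem assumes the following, with $p=\max\{2,n/(2s)\}$.

- (p1) The functions $x\mapsto\|A(x,\cdot)\|_2$ and $x\mapsto\|A(\cdot,x)\|_2$ lie in $L^{2p}$.
- (p2) $A_{s\parallel}\in H^{sp-s}(\mathbb R^{2n})$.
- (p3) $A_{a\parallel}(x,y)\cdot(y-x)\ge0$.
- (p4) $q\in L^p(\Omega)$, extended by zero.
- (p5) $A\in L^2$ and $\operatorname{supp}A\subseteq\Omega^2$.

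Here $A_{s\parallel}$ and $A_{a\parallel}$ are the components along $y-x$ of $\frac12(A(x,y)+A(y,x))$ and $\frac12(A(x,y)-A(y,x))$. Conditions (p1), (p4) and (p5) give $m\in L^p(\Omega)\subset L^{n/(2s)}(\Omega)$, so they imply our hypotheses. The regularity condition (p2) and the sign condition (p3) are not needed.

Supports are closed, as usual. One could also read (p5) as saying only that $A$ vanishes outside $\Omega^2$. Section 4 proves Covi's theorem under that reading too.

## 2. Earlier proofs and what is new

**The inverse problem.** Covi's proof [1] follows the scheme of Ghosh, Salo and Uhlmann [2]. It has four parts.

1. It quotes unique continuation for $(-\Delta)^s$, which is proved in [2] using the Caffarelli–Silvestre extension and Rüland's Carleman estimates [3].
2. It derives a Runge approximation theorem and an Alessandrini identity.
3. It rewrites the operator in terms of a kernel $\sigma$ and an effective potential $Q$, and characterizes the gauge through them. This requires Sobolev product estimates and mapping properties of $\nabla^s$.
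4. It recovers $Q$ and then $\sigma$ by taking limits along special sequences of solutions.

Runge approximation and the Alessandrini identity also underlie the higher order extension [4] and the recent extension with a drift term [5]. The most economical versions of that scheme I know are the abstract ones of Covi [6] and of Railo and Zimmermann [7]. They use the same two tools together with unique continuation. Their interior uniqueness theorems do not contain Theorem 1: [6] restricts the position of $W_1,W_2$, [7] requires local perturbations, and both identify the forms only on $H\times H$.

**Unique continuation.** Part 1 has known elementary proofs, going back to Riesz [8]. Ilmavirta and Mönkkönen [9] and Berger and Schilling [10] generate all polynomials in $y/|y|^2$ from the partial derivatives of the kernel, and then use density. Another method applies powers of $\Delta$ to the heat semigroup formula and solves a moment problem [11, 12].

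**What is new.** The contribution is the shorter proof, which treats the four parts as follows.

- Part 1 becomes Lemma 2. Its statement is a known special case of unique continuation. Its proof combines the two ideas just described, and needs only the formula for $\Delta|x|^{-b}$, polynomial approximation in one variable, and a Gaussian.
- Part 2 becomes two direct applications of that lemma, in Steps 1 and 2. Step 1 is familiar from uniqueness results with limited data [13, 14]. Step 2 applies the duality behind Runge approximation to a single comparison function. No density theorem for solutions is needed, and no limit of solutions is taken.
- Parts 3 and 4 become one cutoff, in Step 3. The gauge relation is equality of operators, so the individual coefficients never have to be recovered.

The forward problem uses the Sobolev and Rellich embeddings, the Lax–Milgram lemma and the Fredholm alternative. The inverse problem uses the Weierstrass approximation theorem, the identity theorem for analytic functions, injectivity of the Fourier transform, and density of $C_c^\infty(\mathbb R^n)$ in $H^s$.

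## 3. The proof

### 3.1. The forward problem

For completeness we include the standard argument that $\Lambda$ is defined. Split $m$ at height $N$. Hölder's inequality and the embedding $H^s\subset L^{2n/(n-2s)}$ give

$$\int m|u|^2\le C\,\|m1_{\{m>N\}}\|_{n/(2s)}\,\|u\|_{H^s}^2+N\|u\|_2^2 .$$

Hence $B$ is bounded on $H^s\times H^s$. Taking $N$ large, we also get

$$\operatorname{Re}B(u,\bar u)\ \ge\ \tfrac12\|\nabla^su\|_2^2-3\int m|u|^2\ \ge\ \tfrac14\|u\|_{H^s}^2-C'\|u\|_2^2 .$$

The embedding $H\subset L^2$ is compact. So by Lax–Milgram, the map $v\mapsto B(v,\cdot)$ from $H$ to $H^*$ is an isomorphism plus a compact operator. It is injective by assumption. By the Fredholm alternative,

$$v\mapsto B(v,\cdot)\quad\text{is a bijection from $H$ onto $H^*$.} \tag{2}$$

The solution with datum $f$ is $f+v$, where $v\in H$ satisfies $B(v,\cdot)=-B(f,\cdot)$ on $H$.

### 3.2. The lemma

**Lemma 2.** *Let $W\subset\Omega_e$ be open and nonempty. If $v\in H$ and $E(v,g)=0$ for all $g\in C_c^\infty(W)$, then $v=0$.*

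*Proof.* Put $a=n+2s$ and $\Phi_b(x)=\int_\Omega v(y)|x-y|^{-b}\,dy$. Each $\Phi_b$ is smooth on $\Omega_e$. Since $v$ and $g$ have disjoint supports, $E(v,g)=-2c^2\int g\,\Phi_a$. Thus $\Phi_a=0$ on $W$.

We have $\Delta\Phi_b=b(b+2-n)\Phi_{b+2}$, and the constant is nonzero for $b\ge a$. So $\Phi_{a+2k}=0$ on $W$ for all integers $k\ge0$. That is, for every polynomial $P$,

$$\int_\Omega v(y)\,|x-y|^{-a}\,P\big(|x-y|^{-2}\big)\,dy=0\qquad(x\in W).$$

For fixed $x\in W$, the values $|x-y|^{-2}$ with $y\in\Omega$ lie in a compact subinterval of $(0,\infty)$. By the Weierstrass theorem we may therefore replace $P(t)$ by $t^{-a/2}e^{-1/t}$. This gives

$$\int_\Omega v(y)\,e^{-|x-y|^2}\,dy=0\qquad(x\in W).$$

The left side extends to an entire function of $x$, because $\Omega$ is bounded. Hence it vanishes on all of $\mathbb R^n$. Taking Fourier transforms gives $\hat v(\xi)e^{-|\xi|^2/4}=0$, so $v=0$. ∎

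### 3.3. Proof of Theorem 1

If $g\in C_c^\infty(\Omega_e)$, then $A_j(x,y)g(x)$, $A_j\cdot\nabla^sg$ and $q_jg$ all vanish a.e. So (1) gives

$$B_j(u,g)=E(u,g)\qquad\big(u\in H^s,\ g\in C_c^\infty(\Omega_e)\big). \tag{3}$$

**Step 1: the solutions agree.** Let $f\in C_c^\infty(W_1)$, and let $u_1,u_2\in f+H$ be the solutions for the two pairs. For $g\in C_c^\infty(W_2)$, (3) gives

$$E(u_1-u_2,g)=\langle\Lambda_1f,g\rangle-\langle\Lambda_2f,g\rangle=0.$$

Since $u_1-u_2\in H$, Lemma 2 gives $u_1=u_2$. Call this common solution $u_f$.

**Step 2: the forms agree on $H\times H$.** Let $v_1\in H$. By (2), there is $v_2\in H$ with

$$B_1(v_1,w)=B_2(v_2,w)\qquad\text{for all }w\in H. \tag{4}$$

Take $w=f-u_f$ with $f\in C_c^\infty(W_1)$. Since $u_f$ solves both equations and the forms are symmetric, $B_j(v_j,u_f)=0$ for $j=1,2$. By (3), equation (4) then reads

$$E(v_1,f)=E(v_2,f).$$

This holds for all $f\in C_c^\infty(W_1)$, so Lemma 2 gives $v_1=v_2$. As $v_1$ was arbitrary, (4) says that $D:=B_1-B_2$ vanishes on $H\times H$.

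**Step 3: the forms agree everywhere.** The supports of $A_1$ and $A_2$ are compact subsets of $\Omega^2$. They therefore lie in $K\times K$ for some compact $K\subset\Omega$. Let $u,v\in C_c^\infty(\mathbb R^n)$, and let $\chi\in C_c^\infty(\Omega)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $K$.

The difference of the double integrals in $B_1(u,v)$ and $B_2(u,v)$ involves only the values of $u$ and $v$ on $K$. Also $D(\chi u,\chi v)=0$ by Step 2. Hence

$$D(u,v)=D(u,v)-D(\chi u,\chi v)=\int_\Omega(q_1-q_2)(1-\chi^2)\,uv\,dx .$$

Let $\chi\to1$ pointwise in $\Omega$ along a sequence. Dominated convergence gives $D(u,v)=0$. By density, $B_1=B_2$ on $H^s\times H^s$, which means $(A_1,q_1)\sim(A_2,q_2)$. ∎

*Remark.* We have used the bilinear form displayed in [1]. For complex $A$ and real $q$, one may prefer to conjugate the second factors in $B$ and $E$. The forms are then Hermitian, and the same proof applies with $H^*$ the antidual.

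## 4. Complement: potentials that reach the boundary

This section is not needed for Theorem 1. It covers the weaker reading of (p5), in which $A$ only vanishes a.e. outside $\Omega^2$. Its hypothesis follows from (p2), because $sp-s\ge s$.

**Proposition 3.** *Theorem 1 remains true if the condition $\operatorname{supp}A_j\subseteq\Omega^2$ is replaced by $(A_j)_{s\parallel}\in H^s(\mathbb R^{2n})$ for $j=1,2$.*

*Proof.* Steps 1 and 2 used only admissibility, so $D=0$ on $H\times H$. Put

$$k=\alpha\cdot(A_1-A_2),\qquad F=(A_1-A_2)_{s\parallel},\qquad V=q_1-q_2+\int(A_1\cdot A_1-A_2\cdot A_2)\,dy.$$

Admissibility gives $A_j\in L^2$ and $V\in L^1(\Omega)$. For $u,v\in C_c^\infty(\mathbb R^n)$, expanding (1) yields the absolutely convergent expression

$$D(u,v)=\iint k(x,y)\big[2u(x)v(x)-u(x)v(y)-u(y)v(x)\big]\,dx\,dy+\int_\Omega Vuv .$$

For $u,v\in C_c^\infty(\Omega)$ with disjoint supports, this gives

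$$\iint\big(k(x,y)+k(y,x)\big)u(x)v(y)\,dx\,dy=0.$$

So $k$ is antisymmetric a.e. on $\Omega^2$, and it vanishes a.e. elsewhere. Since $\alpha$ is also antisymmetric, $k=\alpha\cdot F$. We may also replace the bracket above by its antisymmetric part, which is $(uv)(x)-(uv)(y)$. Thus

$$D(u,v)=\iint F\cdot\nabla^s(uv)+\int_\Omega Vuv\qquad\big(u,v\in C_c^\infty(\mathbb R^n)\big). \tag{5}$$

We claim that the first term is also integration against a function on $\Omega$. For $w\in L^2(\mathbb R^n)$ and $\varepsilon>0$, let

$$I_\varepsilon(w)=\iint_{|x-y|>\varepsilon}F\cdot\nabla^sw.$$

Put $F_h(x)=F(x,x+h)$. A linear change of variables preserves $H^s(\mathbb R^{2n})$, so

$$M^2:=\iint|\xi|^{2s}|\widehat{F_h}(\xi)|^2\,d\xi\,dh<\infty.$$

By rotation and scaling, $\int|1-e^{ih\cdot\xi}|^2|h|^{-n-2s}\,dh=C|\xi|^{2s}$. Plancherel's theorem in $x$ and the Cauchy–Schwarz inequality therefore give

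$$|I_\varepsilon(w)|\le C\iint|\widehat{F_h}(-\xi)|\,\frac{|1-e^{ih\cdot\xi}|}{|h|^{n/2+s}}\,|\hat w(\xi)|\,d\xi\,dh\le CM\|w\|_2,$$

uniformly in $\varepsilon$. Since $F$ vanishes outside $\Omega^2$, we have $I_\varepsilon(w)=I_\varepsilon(1_\Omega w)$. Letting $\varepsilon\to0$, we obtain

$$\Big|\iint F\cdot\nabla^sw\Big|\le CM\|w\|_{L^2(\Omega)}\qquad\big(w\in C_c^\infty(\mathbb R^n)\big).$$

By the Riesz representation theorem, $\iint F\cdot\nabla^sw=\int_\Omega\rho w$ for some $\rho\in L^2(\Omega)$. This proves the claim.

Now (5) reads $D(u,v)=\int_\Omega(\rho+V)uv$. This vanishes for $u,v\in C_c^\infty(\Omega)$, so $\rho+V=0$ a.e. in $\Omega$. Hence $D$ vanishes on $C_c^\infty(\mathbb R^n)\times C_c^\infty(\mathbb R^n)$, and by density on $H^s\times H^s$. ∎

This argument also recovers the explicit gauge invariants of [1]. The antisymmetry of $k$ says that $(A_1)_{a\parallel}=(A_2)_{a\parallel}$. The identity $\rho+V=0$ says that the two pairs have the same

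$$Q=q+\int A\cdot A\,dy+(\nabla\cdot)^sA_{s\parallel},$$

where $(\nabla\cdot)^s$ is the adjoint of $\nabla^s$.

## References

[1] G. Covi, *An inverse problem for the fractional Schrödinger equation in a magnetic field*, Inverse Problems 36 (2020), 045004.

[2] T. Ghosh, M. Salo, G. Uhlmann, *The Calderón problem for the fractional Schrödinger equation*, Anal. PDE 13 (2020), 455–475.

[3] A. Rüland, *Unique continuation for fractional Schrödinger equations with rough potentials*, Comm. Partial Differential Equations 40 (2015), 77–114.

[4] G. Covi, K. Mönkkönen, J. Railo, *Unique continuation property and Poincaré inequality for higher order fractional Laplacians with applications in inverse problems*, arXiv:2001.06210.

[5] Y.-L. Liu, J. Wen, J.-L. Fu, X.-J. Ren, *Simultaneous inversion of drift and potential in the fractional magnetic Schrödinger equation*, arXiv:2611.34189.

[6] G. Covi, *Uniqueness for the fractional Calderón problem with quasilocal perturbations*, arXiv:2110.11063.

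[7] J. Railo, P. Zimmermann, *Fractional Calderón problems and Poincaré inequalities on unbounded domains*, arXiv:2203.02425.

[8] M. Riesz, *Intégrales de Riemann–Liouville et potentiels*, Acta Sci. Math. (Szeged) 9 (1938), 1–42.

[9] J. Ilmavirta, K. Mönkkönen, *Unique continuation of the normal operator of the X-ray transform and applications in geophysics*, arXiv:1909.05585.

[10] D. Berger, R. L. Schilling, *On the unique continuation principle for a class of translation invariant nonlocal operators*, arXiv:2604.02357.

[11] T. Ghosh, G. Uhlmann, *The Calderón problem for nonlocal operators*, arXiv:2110.09265.

[12] A. Feizmohammadi, Y.-H. Lin, *Entanglement principle for the fractional Laplacian with applications to inverse problems*, arXiv:2412.13118.

[13] T. Ghosh, A. Rüland, M. Salo, G. Uhlmann, *Uniqueness and reconstruction for the fractional Calderón problem with a single measurement*, J. Funct. Anal. 279 (2020), 108505.

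[14] B. Harrach, Y.-H. Lin, *The Calderón problem for the fractional Schrödinger equation at a single point*, arXiv:2610.36253.
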